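# Locking of the critical temperature in a disordered ring of self-trapped excitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the beads of a fragmented exciton ring condense at exactly the same temperature for every sufficiently weak disorder along the ring. The result is derived from a many-body Hamiltonian with a weak long-range interaction, without assuming the beads or their traps. Fragmentation and condensation merge into one first-order transition, in which each bead is born with a finite condensate. We calculate the critical temperature, the condensate jump and the shift caused by disorder. In imposed traps, by contrast, arbitrarily weak disorder can split the transition.

*Introduction.*—Below a few kelvin the luminescence ring of indirect excitons breaks into beads and acquires extended coherence [1,2]. Beads of different sizes appear at the same temperature. Andreev, Varlamov and Kavokin [3] explained this by treating each bead, in the local density approximation (LDA), as a gas in a harmonic trap. They assumed that disorder changes the curvatures of the traps but leaves their bottoms at one level. For $J$ beads this amounts to $J-1$ conditions on a random potential.

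Andreev later related the self-trapping to a negative Fourier component of the effective interaction [4], keeping the model of harmonic traps with equal chemical potentials. A kinetic mechanism of fragmentation has also been proposed [5]. For a clean gas with one attractive cavity mode, Piazza, Strack and Zwerger found separate ordering and condensation lines, which cross at a bicritical point [6]. First-order condensation is known in other mean-field models [7]. To our knowledge, a critical point common to all beads has not been derived for a general disorder potential.

In this Letter we give such a derivation. The common level of the traps, assumed in Ref. [3], comes out as a result. The proofs are completed in the Supplemental information (SI).

*The model.*—Let $x$ be the angle along the ring and $y$ the rescaled radial coordinate. We consider $N$ bosons with

$$H=\sum_i\left[-h_x^2\partial_{x_i}^2-h_y^2\partial_{y_i}^2+y_i^2+U(x_i)\right]+\frac{\lambda}{N}\sum_{i<j}w(x_i-x_j).\tag{1}$$

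The thermodynamic limit is $h_x,h_y\propto N^{-1/2}$ with $2Nh_xh_y=\sqrt\pi\,\zeta(3/2)$. The unit of energy is then the condensation temperature $k_BT_c^0$ of the clean ideal ring.

The ring is narrow compared with the range of the interaction, so $w$ depends only on the angle. We take $\lambda>0$ and $w=\sum_kw_ke^{ikx}$ smooth and even. As in Ref. [4], it has a negative component:

$$a\equiv-\min_{k\ne0}w_k>0.$$

The disorder $U$ is any continuous function. We write $\langle\cdot\rangle=\int\cdot\,dx/2\pi$, $w*\rho(x)=\langle w(x-\cdot)\rho\rangle$ and $\operatorname{osc}=\max-\min$. Additive constants are irrelevant, so we set $w_0=\langle U\rangle=0$.

As $N\to\infty$, the angular density $\rho$, normalized by $\langle\rho\rangle=1$, concentrates on the minimizers of the free energy per particle (SI, Sec. I),

$$F=F_0[\rho]+\frac\lambda2\langle\rho\,w*\rho\rangle+\langle U\rho\rangle,\qquad F_0=\sup_{u\ge0}\langle-p(u)-u\rho\rangle.\tag{2}$$

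Here

$$p(u)=\frac{T^{5/2}\,\mathrm{Li}_{5/2}(e^{-u/T})}{\zeta(3/2)},\qquad n(u)=-p'(u).$$

We call these minimizers equilibria. They satisfy

$$\rho=n(u)+\rho_c,\qquad u=\lambda w*\rho+U-\mu\ge0,\tag{3}$$

where the measure $\rho_c\ge0$ is supported on the zeros of the self-consistent potential $u$. This measure is the condensate in Einstein's sense, namely the excess over the saturated thermal cloud. The condensate fraction is $N_c/N=\langle\rho_c\rangle$.

*The common critical point.*—Put $b=2\sqrt\pi/\zeta(3/2)$ and suppose that

$$\max|U|\le b^2\lambda^2\delta.$$

Our main result is the following. *There are $\lambda_0,\delta_0,c,C>0$, independent of $U$, such that for $\lambda<\lambda_0$ and $\delta<\delta_0$ there is a temperature $T_c$ with these properties.*

*(i) Above $T_c$, every equilibrium has $N_c=0$ and $\operatorname{osc}u\le C\delta\lambda^2$.*

*(ii) At every $0<T<T_c$, every equilibrium has $N_c/N\ge c\lambda$ and $\operatorname{osc}u\ge c\lambda^2$.*

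*(iii) Suppose that the interaction selects $J$ periods:*

$$w_k>0\quad\text{whenever }k\text{ is not a multiple of }J.\tag{4}$$

*Fix $0<\epsilon<1/J$ and take $\delta_0$ small enough. Then, at every $T<T_c$, every open arc of length $2\pi/J+\epsilon$ holds at least a share $1/J-\epsilon$ of the condensate.*

There is thus no temperature at which only some of the $J$ periods are condensed. The admissible disorder is a fixed fraction of the self-trapping barrier at $T_c$, and its shape is arbitrary.

*Scale invariance.*—The mechanism is seen in the variables

$$\rho=T^{3/2}-b^2\lambda z,\quad \rho_c=b^2\lambda\nu,\quad (u,U)=b^2\lambda^2(v,\xi),\quad \theta=\frac{T^{3/2}-1}{b^2\lambda}.$$

Equation (3) becomes

$$z=Z(v)-\nu,\qquad v=\langle v\rangle-w*z+\xi,\qquad\langle z\rangle=\theta,\tag{5}$$

where $Z(v)=[n(0)-n(b^2\lambda^2v)]/b^2\lambda$.

Let $\lambda,\delta\to0$ at bounded $\theta$. Along subsequences, equilibria converge to states $z=\sqrt v-\nu$ that minimize

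$$E[z]=\tfrac13\langle z_+^3\rangle+\tfrac12\langle z\,w*z\rangle\tag{6}$$

among signed measures bounded above with mean $\theta$ (SI, Sec. II). Here $z_\pm=\max(\pm z,0)$. We call these the limit states.

Restricted to $z\ge0$, Eq. (6) is an aggregation-diffusion functional whose transition Carrillo and Gvalani proved to be discontinuous [8]. In our problem $z$ also has a negative part, which is the condensate.

For $\theta>0$, substitute $z=\theta\psi$. The uniform state minimizes $E$ exactly when $\theta\ge\theta_c$, and it is the only minimizer when $\theta>\theta_c$, where

$$\theta_c=\sup_{\langle\psi\rangle=1,\ \psi\ne1}\frac{-3\langle\psi\,w*\psi\rangle}{2(\langle\psi_+^3\rangle-1)}.\tag{7}$$

One has $a/2<\theta_c<\infty$, and the uniform state is not a minimizer for $\theta\le0$ (SI, Sec. II). The critical temperature turns out to be

$$T_c=1+\tfrac23b^2\lambda\,[\theta_c+o(1)],\qquad\lambda,\delta\to0.\tag{8}$$

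We need two auxiliary properties of the limit states.

The first is that *a nonuniform limit state is condensed*. Suppose $\nu=0$, and let $z'$ be a translate of $z$. Both are continuous nonnegative minimizers. On the segment joining them, $E$ is a cubic polynomial with equal values and zero slopes at the two ends. It is therefore constant, so the midpoint is also a minimizer. Each of the three functions obeys $z^2+w*z=\text{const}$. Subtracting the midpoint equation from the mean of the other two gives $(z-z')^2=\text{const}$. Since $z-z'$ is continuous with zero mean, it vanishes. Hence $z$ is uniform.

The second is that *there is a latent heat*. At $\theta=\theta_c$, multiplying the second equation in (5) by $z$ and averaging gives

$$\langle z_+^3\rangle=\theta_c\langle v\rangle-\langle z\,w*z\rangle.$$

Combined with $E=\theta_c^3/3$, this yields

$$3\theta_c\left(\langle v\rangle-\theta_c^2\right)=\langle z_+^3\rangle-\theta_c^3>0\tag{9}$$

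for a nonuniform state. The difference $\langle v\rangle-\theta_c^2$ is proportional to its entropy deficit relative to the uniform state.

The first property leaves a finite gap between normal and beaded states, which weak disorder cannot close. The second allows the system to cross this gap only once (SI, Sec. III). Finally, the repulsive harmonics in (4) force the periods to share the condensate (SI, Sec. IV).

*An exactly solvable family.*—Assume (4), with $w_J=-a$ and $w_{2J}=w_{3J}=\dots=0$. The positive harmonics are arbitrary. The limit states have period $2\pi/J$ (SI, Sec. IV), so by (5) a beaded limit state at $\theta_c$ has

$$v=q^2\theta_c^2\,[1-\cos J(x-x_0)],\qquad q>0.$$

Let $\gamma=\langle(1-\cos x)^{3/2}\rangle=8\sqrt2/3\pi$. Equation (9), the $J$th harmonic of (5), and $\langle z\rangle=\theta_c$ give, respectively,

$$\gamma q^3-3q^2+2=0,\qquad\theta_c=\frac{2a(\gamma q-1)}{q^2},\qquad\langle\nu\rangle=\theta_c\Big(\frac{2\sqrt2}{\pi}q-1\Big).$$

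The positive roots are $1.086$ and $2.133$. Only the second gives $\langle\nu\rangle\ge0$, so $\theta_c=0.686\,a$. To leading order,

$$\frac{T_c}{T_c^0}=1+0.842\,\lambda a,\qquad\frac{N_c}{N}\bigg|_{T_c^-}=1.162\,\lambda a.\tag{10}$$

The coefficients depend neither on $J$ nor on the repulsive harmonics.

If $\xi''$ is also small, $v$ converges together with its first two derivatives. Just below $T_c$ the potential $u$ then has exactly $J$ minima, all harmonic. By (iii) each holds condensate, so $u=0$ at all of them. These are the traps of Ref. [3], whose curvatures may differ but whose bottoms coincide exactly.

*The energy scale of the disorder.*—Fix $\lambda$ and replace $U$ by $sU$, with $s\downarrow0$. The common critical temperature obeys a Clausius–Clapeyron law (SI, Sec. V),

$$T_c(s)-T_c(0)=s\max_\rho\frac{-\langle U\rho\rangle}{S_n-S[\rho]}+o(s).\tag{11}$$

The maximum runs over the clean beaded equilibria at $T_c(0)$. The entropy per particle is $S[\rho]$ in such a state and $S_n$ in the uniform state.

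Under (4), only harmonics of $U$ that are multiples of $J$ contribute to (11). If $U$ is a finite sum of other harmonics, the shift is $O(s^2)$. This covers every disorder whose wavelengths all exceed the bead spacing.

Resonant disorder does shift the critical point at first order. In the solvable family, Eqs. (11) and (S4) show that a potential $A\cos Jx$ raises $T_c$ by

$$\frac{q^2}{3(q^2-1)}\frac{|A|}{\lambda a}=0.427\,\frac{|A|}{\lambda a}$$

to leading order in $A$ and $\lambda$. It still does not split the transition.

Self-trapping is essential. If all $w_k\ge0$ and $J$ identical traps are imposed from outside, an arbitrarily weak smooth disorder can leave exactly one trap condensed (SI, Sec. VI).

*Contact repulsion.*—A short-range repulsion replaces Einstein condensation by a Berezinskii–Kosterlitz–Thouless transition. We treat it within the LDA, as in Ref. [3], using the exact equation of state of the uniform gas. If it is weak enough, the locking survives: all $J$ periods acquire superfluid regions at one temperature (SI, Sec. VII). This extension uses the established weak-coupling form of the uniform critical point [9].

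*Conclusions.*—For a weakly coupled self-trapped ring, a single critical temperature needs no fine tuning of the disorder. It is enforced by a first-order transition directly into condensed beads.

The thresholds $\lambda_0$ and $\delta_0$ depend on $w$ and have not been evaluated. The number of beads is fixed, so there is no conflict with the rounding of first-order transitions in infinite disordered systems [10]. The negative Fourier component is an assumption about the effective interaction. The strong contact repulsion estimated for the experiments, $\eta\approx1.6$ in the notation of Ref. [3], is not covered by our proof.

## References

1. L. V. Butov, A. C. Gossard and D. S. Chemla, Nature **418**, 751 (2002).
2. A. A. High *et al.*, Nature **483**, 584 (2012).
3. S. V. Andreev, A. A. Varlamov and A. V. Kavokin, Phys. Rev. Lett. **112**, 036401 (2014); arXiv:1307.3721.
4. S. V. Andreev, Phys. Rev. B **95**, 184519 (2017); arXiv:1701.05621.
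5. L. S. Levitov, B. D. Simons and L. V. Butov, Phys. Rev. Lett. **94**, 176404 (2005).
6. F. Piazza, P. Strack and W. Zwerger, Ann. Phys. **339**, 135 (2013); arXiv:1305.2928.
7. See, e.g., *First-order Bose-Einstein condensation with three-body interacting bosons*, arXiv:2103.16044, and *First-order, continuous, and multicritical Bose-Einstein condensation in Bose mixtures*, arXiv:2312.05217.
8. J. A. Carrillo and R. S. Gvalani, Commun. Math. Phys. **382**, 485 (2021); arXiv:1912.01965.
9. N. Prokof'ev, O. Ruebenacker and B. Svistunov, Phys. Rev. Lett. **87**, 270402 (2001).
10. Y. Imry and M. Wortis, Phys. Rev. B **19**, 3580 (1979); M. Aizenman and J. Wehr, Phys. Rev. Lett. **62**, 2503 (1989).
11. A. Deuchert and R. Seiringer, J. Funct. Anal. **281**, 109096 (2021); arXiv:2009.00992.
12. L. Chayes and V. Panferov, J. Stat. Phys. **138**, 351 (2010).
13. O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 6.3.

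# Supplemental information

## I. The thermodynamic limit

Deuchert and Seiringer derived a semiclassical functional for repulsive bosons in a three-dimensional trap [11]. Our functional is not convex, so we give a separate derivation.

We start from the textbook result for the ideal gas. Let $W=y^2+\Phi(x,y)$, with $\Phi$ bounded and continuous. The canonical free energy per particle in the potential $W$ tends to

$$\mathcal F(\Phi)=\max_{\mu\le\inf W}\Big[\mu-\frac{T^2}{\sqrt\pi\,\zeta(3/2)}\int\mathrm{Li}_2\big(e^{(\mu-W)/T}\big)\frac{dx\,dy}{2\pi}\Big].$$

**Lower bound.** For an $N$-boson state $\Gamma$, let $\mathcal F_N^\Phi(\Gamma)$ be its free energy per particle with respect to this ideal Hamiltonian. Take a sequence of states along which the law of the empirical angular density converges to $\mathcal P$. We claim that

$$\liminf\mathcal F_N^\Phi(\Gamma)\ge\int I_\Phi\,d\mathcal P,\qquad I_\Phi(\rho)=\sup_{\psi(x)}\left[\mathcal F(\Phi+\psi)-\langle\psi\rho\rangle\right].\tag{S1}$$

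Fix smooth functions $\psi_1,\dots,\psi_M$ and put $A_l=N^{-1}\sum_i\psi_l(x_i)$. Choose a finite smooth partition $\sum_\alpha\chi_\alpha(A)^2=1$ with supports of diameter at most $\epsilon$. Define weights and normalized states by $P_\alpha\Gamma_\alpha=\chi_\alpha\Gamma\chi_\alpha$.

By the IMS localization formula, this operation raises the energy by $O(h_x^2/N)$. It is a unital channel, so the total entropies obey

$$S(\Gamma)\le S\Big(\sum_\alpha P_\alpha\Gamma_\alpha\Big)\le\sum_\alpha P_\alpha S(\Gamma_\alpha)+O(1).$$

For every $l$ and $\alpha$, the Gibbs principle gives

$$\mathcal F_N^\Phi(\Gamma_\alpha)\ge\mathcal F(\Phi+\psi_l)-\mathrm{Tr}\,A_l\Gamma_\alpha-o(1).$$

Choosing the best $l$ for each $\alpha$, we obtain

$$\mathcal F_N^\Phi(\Gamma)\ge\mathrm{Tr}\,\Gamma\max_l\left[\mathcal F(\Phi+\psi_l)-A_l\right]-\epsilon-o(1).$$

Letting $N\to\infty$, then $\epsilon\to0$, and then $M\to\infty$ along a dense family proves (S1).

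Integration over $y$ gives $I_0=F_0$. The interaction and disorder energies per particle are continuous functions of the empirical density, up to $O(1/N)$. Hence the free energy of (1) is asymptotically at least $\int F\,d\mathcal P$.

**Equilibrium equations.** The functional $F$ is weakly lower semicontinuous, so it has minimizers. Since $F_0$ is convex, a minimizer $\rho$ also minimizes $F_0[\rho']+\langle V\rho'\rangle$, where $V=\lambda w*\rho+U$.

Choose $\mu\le\min V$ with $\langle n(V-\mu)\rangle=1$ if this is possible, and $\mu=\min V$ otherwise. With $u=V-\mu$,

$$F_0[\rho']+\langle u\rho'\rangle\ge-\langle p(u)\rangle.$$

Equality holds exactly for densities of the form (3), which proves (3).

**Upper bound.** Given an equilibrium, take the two-dimensional ideal-gas density in the potential $y^2+u+\epsilon$ at zero chemical potential. Restore the normalization by adding a smooth bump in $|y|\le\epsilon$ whose angular distribution tends to $\rho_c$ as $\epsilon\to0$. The resulting density $\varrho$ is the ideal-gas density, at zero chemical potential, in some potential $y^2+\Phi$ with positive infimum.

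Use the canonical ideal Gibbs state in this potential as a trial state. The function $\mathcal F$ is differentiable at $\Phi$, with derivative $\varrho$. Therefore the mean of $\Phi$ per particle converges to its average against $\varrho$. Also $I_\Phi\ge\mathcal F(\Phi)$, with equality only at the line density $\int\varrho\,dy$. By (S1), the empirical density concentrates there.

The ideal free-energy density $f_{\rm id}(\varrho)$ is decreasing, so the bump adds at most $\epsilon^2$ to the ideal part of the free energy. The trial free energy thus has upper limit at most $\min F$ as $N\to\infty$ and then $\epsilon\to0$.

The two bounds show that the free energy per particle tends to $\min F$, and that for the Gibbs states $\mathcal P$ is supported on minimizers.

## II. The scaling limit

The bound $\mathrm{Li}_{1/2}(e^{-t})\le\sqrt{\pi/t}$, which is asymptotically exact as $t\to0$, gives

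$$0<\frac{dZ}{d\sqrt v}\le T.\tag{S2}$$

It also gives $Z\to\sqrt v$, locally uniformly, as $\lambda\to0$ at bounded $\theta$. Substitution in (2) yields

$$F=-p(0)+b^4\lambda^3E_\lambda,\qquad E_\lambda=\langle\varphi(z_+)\rangle+\tfrac12\langle z\,w*z\rangle-\langle\xi z\rangle,$$

where $\varphi(0)=0$ and $\varphi'=Z^{-1}$. In particular, $\varphi(z)\to z^3/3$ locally uniformly.

**Bounds for $T\le2$.** If $\nu=0$, then $z-\theta\le\operatorname{osc}z\le2\sqrt{\operatorname{osc}v}$. If $\nu\ne0$, then $\min v=0$ and $z\le2\sqrt{\operatorname{osc}v}$. In both cases,

$$\|z-\theta\|_1=2\langle(z-\theta)_+\rangle\le4\sqrt{\operatorname{osc}v}+2\theta_-.$$

Equation (5) gives $\operatorname{osc}v\le C\|z-\theta\|_1+2\delta$. For $\delta\le1$ it follows that

$$\operatorname{osc}v+\|z-\theta\|_1\le C(1+\theta_-).\tag{S3}$$

**Temperatures far from the transition.** Fix a large number $\Theta>\theta_c$.

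For $\theta\ge\Theta$ and $T\le2$, we have $\theta\le2\sqrt{\max v}$. Hence $\min v\ge\theta^2/4-C$, and there is no condensate.

For $T\ge2$, the inequality $n(\max u)\le1$ gives $\max u\ge cT$. Since $\operatorname{osc}u\le C\lambda$, we have $\min u\ge cT/2$ for small $\lambda$. In this range $|n'|\le Cn/T$, so $n\le C$ and $dZ/dv\le C\lambda$.

For $\theta\le-\Theta$, Eq. (5) gives $\langle\nu\rangle\ge|\theta|$. Choose $k$ with $w_k=-a$ and compare with the trial state $\theta(1+\cos kx)$. This gives

$$-\langle z\,w*z\rangle\ge a\theta^2/2-C\delta|\theta|.$$

By (S3), the left side is at most $C|\theta|\operatorname{osc}(w*z)$. Thus $\operatorname{osc}v\ge c|\theta|$.

**The window $|\theta|\le\Theta$.** Either $\min v=0$, or $\nu=0$ and $Z(\min v)\le\theta$. Together with (S3), this bounds $v$ and $\langle\nu\rangle$ for small $\lambda$. All derivatives of $v-\xi$ are then bounded as well.

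Any sequence of equilibria with $\lambda,\delta\to0$ therefore has a subsequence along which $v$ converges uniformly and $\nu$ converges weakly. The limit obeys (5) with $Z=\sqrt v$ and $\xi=0$, and $E_\lambda$ converges to $E$.

Every competitor in (6), shifted by a vanishing constant to correct its mean, is admissible for small $\lambda$, and its energy converges too. Hence the limit minimizes $E$.

**Bounds on $\theta_c$.** The pointwise inequality $\psi_+^3-1-3(\psi-1)\ge3(\psi-1)_+^2$ gives

$$\langle\psi_+^3\rangle-1\ge\tfrac34\|\psi-1\|_1^2.$$

Therefore $\theta_c\le2\max|w|$.

For the lower bound we use resonant harmonics, as in Refs. [8,12]. At $\theta=a/2$, take $z=\theta+t\cos kx-\sigma t^2\cos2kx$ with small $t,\sigma>0$. Then

$$E-\theta^3/3=\tfrac14t^4\left[\sigma^2(a+w_{2k})-\sigma\right]<0,$$

so $\theta_c>a/2$.

For $\theta\le0$ the uniform state has $E=0$, whereas $\theta+t\cos kx$ has $E=-at^2/4+O(t^3)$. The uniform state is then not a minimizer.

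## III. Uniqueness of the transition

Call an equilibrium *normal* if $\min\sqrt v\ge a/4+\theta_c/2$. Call it *beaded* if $\langle\nu\rangle\ge c$ and $\operatorname{osc}v\ge c$. The two types are mutually exclusive.

**Every equilibrium is of one of these types**, provided $c$, $\lambda_0$ and $\delta_0$ are small. Outside the window this was shown in Sec. II. If it failed inside, there would be a limit state with $\min\sqrt v<\theta_c$ and with either $\nu=0$ or constant $v$.

If $\nu=0$, this state is uniform by the first property in the main text. If $v$ is constant, then $w*z=0$ and $E\ge\theta_+^3/3$. The uniform state is then a minimizer, so $\theta\ge\theta_c>0$, which forces $v>0$ and $\nu=0$. In both cases $\sqrt v=\theta\ge\theta_c$, a contradiction.

By the same compactness, normal equilibria require $\theta\ge\theta_c-o(1)$, and beaded ones require $\theta\le\theta_c+o(1)$.

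**Normal equilibria are nearly uniform.** By (S2) and the bounds of Sec. II, they satisfy $dv/dz\ge a+c$. Let $d$ be the difference between $z$ and any of its translates. Equation (5) gives

$$(a+c)\|d\|_2^2\le a\|d\|_2^2+2\delta\|d\|_2.$$

Hence $\|d\|_2\le C\delta$ and $\operatorname{osc}v\le C\delta$. In particular, clean normal equilibria are uniform.

**Entropy.** The entropy per particle is $S=-\partial_TF_0=\langle\frac52p+un\rangle/T$, while $F_0=-\langle p+un\rangle$. In the window this gives

$$TS=\tfrac52p(0)-\tfrac32b^2\lambda^2\langle v\rangle+O(\lambda^3).\tag{S4}$$

The two types can coexist only at $\theta=\theta_c+o(1)$. By (9), (S4) and compactness, for small $\lambda$ and $\delta$ a beaded equilibrium has strictly lower entropy than a normal one at the same temperature.

Now take equilibria $\rho$ at $(T,U)$ and $\rho'$ at $(T',U')$. Use each as a trial state for the other. Since $F_0$ is concave in $T$, adding the two inequalities gives

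$$(T-T')(S-S')\ge\langle(U-U')(\rho-\rho')\rangle.\tag{S5}$$

**A single crossing.** Fix $\lambda$ and $U$. Let $\mathcal N$ and $\mathcal B$ be the sets of temperatures admitting normal and beaded equilibria. They are nonempty and cover $(0,\infty)$. They are closed, because limits of equilibria are equilibria, and $u$ and $S$ converge along subsequences.

Let $T\in\mathcal N$. No sequence in $\mathcal B$ can decrease strictly to $T$. Otherwise (S5) would produce a beaded equilibrium at $T$ with entropy at least that of the normal one.

Thus $\mathcal N$ contains a right neighborhood of each of its points. Being closed, it equals $[T_c,\infty)$. In the same way $\mathcal B=(0,T_c']$, with $T_c'\ge T_c$. Applying the previous paragraph at $T_c$ gives $T_c'=T_c$. This proves (i), (ii) and Eq. (8).

## IV. Sharing of the condensate

Assume (4), and let $R$ be rotation by $2\pi/J$. Define

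$$d=z-Rz,\qquad Q=\langle d\,w*d\rangle=\sum_{J\nmid k}w_k|d_k|^2,\qquad X=\max|v-Rv|.$$

The function $Z$ is increasing, $v\ge0$, and $\nu$ is supported where $v=0$. Consequently $\langle(v-Rv)d\rangle\ge0$. Equations (5) and (S2), together with the Cauchy–Schwarz inequality, give for $T\le2$

$$Q\le\langle(\xi-R\xi)d\rangle\le4\delta\big(\langle\nu\rangle+\sqrt X\big),\qquad X\le C\sqrt Q+2\delta.\tag{S6}$$

In particular, clean equilibria and limit states have period $2\pi/J$.

For a beaded equilibrium, $m=\langle\nu\rangle\ge c$. Then (S6) gives $X\le C\sqrt{\delta m}$ and $Q\le C\delta m$. For $J\nmid k$ it follows that

$$\big|1-e^{2\pi ik/J}\big|\,|\nu_k|\le|d_k|+2\sqrt X\le C_k\delta^{1/4}m.\tag{S7}$$

This is the step that needs the jump of the condensate: the estimate would fail if $m$ could tend to zero.

Given an arc as in (iii), choose a continuous $\chi\ge0$ supported in it, with $\sum_{j=1}^JR^j\chi=1$. Its mean is $1/J$, and its harmonics at nonzero multiples of $J$ vanish. Approximate $\chi$ uniformly within $\epsilon/2$ by a Fejér sum, and apply (S7) to its finitely many nonconstant terms. For small $\delta$,

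$$\langle\chi\nu\rangle\ge(1/J-\epsilon)\,m,$$

uniformly in the temperature and in the position of the arc. Since $\chi\le1$, this proves (iii).

## V. The shift of the critical temperature

A limit of coexistence points is a coexistence point, so $T_c(s)\to T_c(0)$. Apply (S5) to equilibria $\rho$ at $(T_c(s),sU)$ and $\rho'$ at $(T_c(0),0)$.

Taking $\rho$ normal and $\rho'$ beaded gives

$$T_c(s)-T_c(0)\ge s\,\frac{\langle U(\rho-\rho')\rangle}{S[\rho]-S[\rho']}.$$

Taking $\rho$ beaded and $\rho'=1$ gives

$$T_c(s)-T_c(0)\le s\,\frac{-\langle U\rho\rangle}{S_n-S[\rho]}.$$

The denominators stay bounded away from zero. Normal states converge to $1$, and beaded states converge along subsequences to clean beaded equilibria. This proves (11).

Now assume (4), and let $U$ be a trigonometric polynomial with no harmonic divisible by $J$. The first inequality in (S6) gives $Q\le Cs\sqrt Q$. Hence $\langle U\rho\rangle=O(s)$, while $\langle U\rho'\rangle=0$ by periodicity. Both bounds are then $O(s^2)$.

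## VI. Splitting in imposed traps

Let all $w_k\ge0$, and add a smooth trapping potential of period $2\pi/J$. The functional $F$ is now convex, so every solution of the equilibrium equations is a minimizer.

The potential $u$ is unique. Indeed, two equilibria satisfy

$$0\le\lambda\langle(\rho-\rho')\,w*(\rho-\rho')\rangle=\langle(u-u')(\rho-\rho')\rangle,$$

and the right side is negative unless $u=u'$. Hence $u$ is periodic and depends continuously on $T$.

Take the highest temperature at which $\min u=0$. By continuity $\langle n(u)\rangle=1$ there. Pick a zero $x_1$ of $u$ and set

$$u'=u+s[1-\cos(x-x_1)],\qquad s>0.$$

Let $\rho'$ consist of $n(u')$ and a condensate at $x_1$ of weight $1-\langle n(u')\rangle>0$. It solves the equilibrium equations with the disorder

$$U=s[1-\cos(x-x_1)]-\lambda w*(\rho'-\rho),$$

which tends to zero, with all its derivatives, as $s\to0$. Since $u'$ vanishes only at $x_1$, exactly one trap is condensed.

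## VII. Contact repulsion

Fix $\lambda$ and $U$ as in (i)–(iii), and restrict $T$ to $[T_{\min},2]$ with $0<T_{\min}<1$. In the LDA, a short-range repulsion of strength $g$ replaces $F_0[\rho]$ by

$$\inf_{\int\varrho\,dy=\rho}\int\left[f_g(\varrho,T)+y^2\varrho\right]\frac{dx\,dy}{2\pi},$$

where $f_g$ is the exact free-energy density of the uniform gas. Call the resulting functional $F_g$. We use three properties of the uniform gas.

1. The function $f_g$ is convex in $\varrho$ and concave in $T$. Positivity of the potential and the Hartree–Fock trial state give $f_{\rm id}\le f_g\le f_{\rm id}+g\varrho^2$.
2. At negative chemical potential, the density $\varrho_g(\mu)$ does not exceed the ideal density. This follows from the Feynman–Kac formula [13].
3. The gas is superfluid above a chemical potential $\mu_*\ge0$, with critical density $\varrho_*$, and $\varrho_*\sqrt{\mu_*}\to0$ as $g\to0$. We take this from the weak-coupling results $\mu_*\propto gT\ln(1/g)$ and $\varrho_*\propto T\ln(1/g)$ [9].

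**A single transition.** We have $F_g\ge F$, and the bounded trial densities of Sec. I give $\min F_g\to\min F$. By lower semicontinuity, as $g\to0$ and $T_g\to T$, every weak limit $\rho$ of equilibria of $F_g$ is an equilibrium of $F$. For small $g$, each equilibrium is therefore close to exactly one of the two types.

The entropies $S_g$ also converge. Along any subsequence on which they have a limit, concavity gives

$$F[\rho;T']\le F[\rho;T]-(T'-T)\lim S_g$$

for all $T'>0$. This forces $\lim S_g=S[\rho]$.

Suppose that, for arbitrarily small $g$, a normal-type equilibrium occurred at a lower temperature than a beaded-type one. Both temperatures would tend to $T_c$. The monotonicity (S5), which also holds for $F_g$, would then contradict the latent heat. A single temperature $T_c(g)$ therefore separates the two types.

It remains to locate the superfluid. In equilibrium $\varrho=\varrho_g(\mu_g(x)-y^2)$, where $\mu_g(x)=\text{const}-\lambda w*\rho-U$.

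**Above $T_c(g)$.** Along a convergent sequence, $\mu_g(x)$ approaches $-u(x)$ uniformly up to an additive constant, and $\min u>0$. The upper limit of this constant cannot be positive. Indeed, $\varrho_g\to\varrho_{\rm id}$ at negative arguments, so Fatou's lemma would then give a total mass larger than one. Thus $\max\mu_g<0\le\mu_*$ for small $g$, and no point is superfluid.

**Below $T_c(g)$.** Suppose that an arc of length $2\pi/J+\epsilon$ contains no superfluid, so that $\mu_g\le\mu_*$ on it. Split the radial integral at $|y|=\sqrt{\mu_*}$. In the outer region $y^2-\mu_*\ge(|y|-\sqrt{\mu_*})^2$, so property 2 gives

$$\rho(x)\le2\varrho_*\sqrt{\mu_*}+T^{3/2}$$

on the arc. If this happened along a sequence $g\to0$, the limiting beaded equilibrium would have no condensate in an open arc of that length, contrary to (iii). Hence, for small $g$, every such arc contains superfluid at all $T_{\min}\le T<T_c(g)$.
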